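\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{mathtools,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{rmk}{Remark}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jy}{\langle y\rangle}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Finite-time blow-up and the critical diffusion exponent in chemotaxis systems with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the fully parabolic chemotaxis system
\begin{align*}
\partial_t u&=\nabla\cdot((u+\lambda)^{m-1}\nabla u)-\chi\nabla\cdot(uv^{-k}\nabla v),\\
\partial_t v&=\Delta v-v+u
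\end{align*}
under no-flux conditions in an arbitrary smoothly bounded domain of \(\R^n\), \(n\ge2\). Let \(0<m<1\), and let \(m>1-\frac2n\) if \(n\ge7\). For all \(\chi,k,\lambda>0\), we construct solutions that blow up in finite time at a prescribed point while the signal stays bounded. Their initial data are dense, and their blow-up rate and final profile are determined. Together with a recent boundedness theorem of Le, this shows that the critical diffusion exponent exists and equals \(1\) when \(n=2\), and when \(n\in\{3,4\}\), \(k\ge1\) and the domain is convex. The construction applies to general sensitivities and signal kinetics. In particular, it yields blow-up without radial symmetry in repulsive chemotaxis-consumption systems.
\end{abstract}

\end{frontmatter}

\section{Introduction}
The Keller--Segel equations \cite{KS70,KS71} describe cells that diffuse and move along the gradient of a chemical signal. A central question in their analysis is how much diffusion is needed to prevent the cells from collapsing. The response of a cell usually weakens when the signal is abundant, and a standard model for this effect is the Neumann problem for
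\begin{equation}\label{singular}
\begin{split}
\partial_t u&=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(uv^{-k}\nabla v),\\
\partial_t v&=\Delta v-v+u,
\end{split}
\end{equation}
where \(u\) is the cell density, \(v\) is the signal concentration, \(\chi>0\), \(k\ge0\), and
\begin{equation}\label{defD}
D(\xi)=(\xi+\lambda)^{m-1}\quad\text{for }\xi\ge0,\quad\text{with }\lambda>0\text{ and }m>0.
\end{equation}

When \(k=0\), the critical exponent is \(m=2-\frac2n\). Solutions are bounded above this value \cite{TW12}, and radial solutions may blow up in finite time below it \cite{W13,CS12,CF24}. These blow-up proofs use the Lyapunov functional
\[
\int_\Omega\Big(\Phi(u)-\chi uv+\frac\chi2|\nabla v|^2+\frac\chi2v^2\Big),\qquad \Phi''(\xi)=\frac{D(\xi)}{\xi},
\]
which is specific to constant sensitivity.

When \(k>0\), the literature on \eqref{singular} concerns global solvability. For \(m=k=1\), solutions are global and bounded if \(\chi<\sqrt{2/n}\) \cite{W11,F15}. Recently, Le \cite[Theorem 1.1]{Le26} proved, among other results, that all solutions with \(0\le u_0\in C^0(\overline\Omega)\), \(u_0\not\equiv0\), and positive \(v_0\in W^{1,\infty}(\Omega)\) are global and bounded for every \(\chi>0\) and \(m>1\), provided that
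\begin{equation}\label{Lecases}
n=2\text{ and }k>0,\qquad\text{or}\qquad n\in\{3,4\},\ k\ge1\text{ and }\Omega\text{ is convex}.
\end{equation}
The same paper asks whether, for \(k>0\), there is a critical value \(m_c>0\) such that solutions are bounded for \(m>m_c\) and may blow up in finite time for \(m<m_c\). Radial blow-up is known for parabolic-elliptic simplifications in certain parameter ranges \cite{NS98,H21}. We are not aware of a finite-time blow-up result for \eqref{singular} itself with \(k>0\).

A similar situation arises when the signal is consumed. With linear diffusion and an attractive signal, the Neumann problem has global classical solutions in every dimension \cite{SWY26}. With a repulsive signal, consider
\begin{equation}\label{repulsive}
\partial_t u=\nabla\cdot(D(u)\nabla u)+\nabla\cdot(uS(v)\nabla v),\qquad 0=\Delta v-uv
\end{equation}
in a ball, with \(v=M\) on the boundary. For \(0<m<1\), radial blow-up was found by Wang--Winkler \cite{WW23} when \(S(v)=1/v\), and by Ahn--Winkler \cite{AW23} when \(S=1\), \(n=2\) and \(M\) is large. For \(S=1\) and \(n\ge3\), Ahn--Kang--Kim \cite{AKK24} showed that radial solutions are bounded if \(m>1\). If \(0<m<\frac2n\) and \(M\) is large, they obtained blow-up in finite or infinite time, the time being finite for \(n=3\). See \cite{ZL24} for density-dependent sensitivities. All of these blow-up results need radial symmetry and an elliptic signal equation.

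\medskip
The aim of this paper is to supply the blow-up part of Le's question, by a construction that needs neither symmetry nor a Lyapunov functional. Let \(\Omega\subset\R^n\) be a bounded domain with smooth boundary. We study
\begin{equation}\label{main}
\begin{cases}
\partial_t u=\nabla\cdot(D(u)\nabla u+uS(v)\nabla v),&x\in\Omega,\ t>0,\\
\tau\partial_t v=\Delta v-ug(v)+h(v),&x\in\Omega,\ t>0,\\
\nu\cdot(D(u)\nabla u+uS(v)\nabla v)=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0,&x\in\Omega,
\end{cases}
\end{equation}
with \(D\) as in \eqref{defD} and \(S,g,h\in C^\infty((0,\infty))\), in one of two settings:
\begin{itemize}
\item[(P)] \(\tau>0\), and \(\partial_\nu v=0\) on \(\partial\Omega\);
\item[(E)] \(\tau=0\), \(g(v)=v\), \(h=0\), and \(v=M>0\) on \(\partial\Omega\).
\end{itemize}
System \eqref{singular} is (P) with \(\tau=1\), \(S(v)=-\chi v^{-k}\), \(g=-1\) and \(h(v)=-v\). System \eqref{repulsive} is (E). We always assume that
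\begin{equation}\label{range}
0<m<1\ \text{ if }2\le n\le6,\qquad 1-\frac2n<m<1\ \text{ if }n\ge7,
\end{equation}
and we write
\[
\gamma:=\frac{2}{2-m}\in(1,2),\qquad b:=\frac1\gamma .
\]

We first recall the local theory. The signals that we construct stay in a compact subset of \((0,\infty)\), so it suffices to do this for truncated coefficients. In (P) the proposition follows from Amann's theory of triangular systems \cite[Sections 14 and 15]{A93}. In (E) it follows from the usual fixed point argument (see \cite{CW08,AW23}), which does not need symmetry.

\begin{proposition}\label{prop_local}
Suppose that \(S\), and in {\rm(P)} also \(g\) and \(h\), are smooth on \(\R\) with compactly supported derivatives. Let \(0\le u_0\in W^{1,\infty}(\Omega)\), and in {\rm(P)} let \(v_0\in W^{1,\infty}(\Omega)\). Then \eqref{main} has a unique classical solution on a maximal interval \((0,T_{max})\). It is continuous up to \(t=0\), and \(u\ge0\). If \(T_{max}<\infty\), then \(u\) is unbounded. For \(t_1<T_{max}\), solutions with nearby data exist on \([0,t_1]\) and depend continuously on the data in \(C^0(\overline\Omega\times[0,t_1])\).
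\end{proposition}

Our first theorem shows that blow-up occurs near every initial state, under a sign condition at a single point.

\begin{thm}\label{thm1}
Assume \eqref{range} and {\rm(P)}. Let \(0\le u_*\in W^{1,\infty}(\Omega)\), let \(v_*\in C^2(\overline\Omega)\) be positive with \(\partial_\nu v_*=0\) on \(\partial\Omega\), and let \(x_0\in\Omega\) satisfy
\begin{equation}\label{sign}
S(v_*(x_0))\,g(v_*(x_0))>0 .
\end{equation}
Then, for any \(p\in[1,\frac n\gamma)\) and \(\epsilon>0\), there exist \(T\in(0,\epsilon)\) and data \(u_0,v_0\in W^{1,\infty}(\Omega)\), with \(u_0\ge0\), \(u_0=u_*\) outside \(B_\epsilon(x_0)\) and
\[
\norm{u_0-u_*}_{L^p(\Omega)}+\norm{v_0-v_*}_{W^{2,p}(\Omega)}<\epsilon,
\]
for which \eqref{main} has a classical solution in \(\Omega\times(0,T)\) with the following properties.
\begin{itemize}
\item[(i)] The signal satisfies \(\inf v>0\) and \(|v-v_*|<\epsilon\) in \(\Omega\times(0,T)\).
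\item[(ii)] There are \(a,\delta,C>0\) such that, with \(\ell(t)=a^{\frac{1-m}2}(T-t)^{b}\),
\begin{equation}\label{asymptotics}
\Big|u(x,t)-\frac1{a(T-t)}U\Big(\frac{x-x_0}{\ell(t)}\Big)\Big|\le C(\ell(t)+|x-x_0|)^{\delta-\gamma}
\end{equation}
in \(\Omega\times(0,T)\). Here \(U\) is a positive, radially decreasing function that depends only on \(n\) and \(m\), and \(|y|^\gamma U(y)\to L>0\) as \(|y|\to\infty\).
\item[(iii)] The density blows up at time \(T\), and only at \(x_0\). More precisely, \((T-t)\norm{u(\cdot,t)}_{L^\infty(\Omega)}\to U(0)/a\) as \(t\to T\), the limit \(u(x,T)\) exists for \(x\ne x_0\), and
\[
u(x,T)=La^{-\frac\gamma2}|x-x_0|^{-\gamma}\big(1+O(|x-x_0|^\delta)\big)\quad\text{as }x\to x_0.
\]
\end{itemize}
\end{thm}

For \eqref{singular}, condition \eqref{sign} holds at every point. This answers Le's question in all the cases \eqref{Lecases}.

\begin{thm}\label{thm2}
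Let \(\chi,k,\lambda>0\). If \eqref{range} holds, then \eqref{singular} has finite-time blow-up solutions of arbitrarily small mass in every smoothly bounded domain. In the cases \eqref{Lecases}, the critical exponent is therefore \(m_c=1\): all solutions are global and bounded if \(m>1\), and some solutions blow up in finite time if \(0<m<1\).
\end{thm}

Theorem~\ref{thm1} also applies to the fully parabolic repulsion-consumption system, where \(S>0\), \(g(v)=v\) and \(h=0\). Its parabolic-elliptic version behaves in the same way.

\begin{thm}\label{thm3}
Assume \eqref{range} and {\rm(E)}, with \(S>0\) and any \(M>0\). Let \(0\le u_*\in W^{1,\infty}(\Omega)\), and let \(v_*\) solve \(\Delta v_*=u_*v_*\) with \(v_*=M\) on \(\partial\Omega\). Then the conclusions of Theorem~\ref{thm1} hold for every \(x_0\in\Omega\), with \(v_0:=v(\cdot,0)\).
\end{thm}

\begin{rmk}
Since \(\gamma<n\), these solutions form no Dirac mass. Since the signal stays bounded, no decay of the sensitivity at large signal levels can prevent this type of blow-up. We do not claim that the blow-up data form an open set, and we do not treat \(m=1\). We also leave open the range \(0<m\le1-\frac2n\) for \(n\ge7\). The restriction \eqref{range} is used only to find the profile \(U\).
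\end{rmk}

\textbf{Plan of the paper}\quad
If \(u\lesssim|x-x_0|^{-\gamma}\), then \(|\nabla v|\lesssim|x-x_0|^{1-\gamma}\). For \(m<1\) we have \(\gamma<2\), so \(v\) is H\"older continuous. Near the blow-up point, \(S\) and \(g\) then act as constants and \(\tau\partial_tv\) is negligible. What remains is the parabolic-elliptic Keller--Segel equation with fast diffusion.

In Section~2 we find a self-similar profile for this equation. We shoot in the equation for the mass accumulation function and count the maxima of a weighted mass (Lemmas~\ref{lem2a}--\ref{lem2c}). Shooting and oscillation arguments are well known for linear diffusion \cite{HMV98,BCKSV99,S05}; see \cite{BL12} for \(m=2-\frac2n\).

In Section~3 we show that the linearized equation has only finitely many growing modes (Lemma~\ref{lem3a}), and we deduce a Liouville property (Lemma~\ref{lem3b}).

In Section~4 we estimate \(\nabla v\) for solutions close to the profile (Lemmas~\ref{lem4a} and \ref{lem4b}). We then improve the bound on their distance from the profile by compactness (Lemmas~\ref{lem4c} and \ref{lem4d}), and we conclude by a degree argument. The idea of removing finitely many unstable modes by a topological argument is taken from \cite{BK94,MZ97}. For Keller--Segel equations with linear diffusion, it has been used in \cite{CZ24} and in \cite{LZ24}, where a fluid coupling is treated as a lower-order perturbation of self-similar blow-up.

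\medskip
We write \(\norm{\cdot}_q=\norm{\cdot}_{L^q(\Omega)}\) and \(\jy=(1+|y|^2)^{1/2}\). The notation \(f_1\asymp f_2\) means that \(f_1/f_2\) lies between two positive constants. With \(\sigma_n=|\partial B_1|\), we set
\[
\cN\varphi(x):=\frac1{\sigma_n}\int_{\R^n}\frac{x-y}{|x-y|^n}\varphi(y)\,dy,
\]
so that \(\nabla\cdot\cN\varphi=\varphi\). Functions on \(\Omega\) are extended by zero. We often use the elementary bound
\begin{equation}\label{riesz}
\int_{\R^n}|x-y|^{1-n}(\ell+|y|)^{-\beta}dy\le C(\beta)(\ell+|x|)^{1-\beta}\quad\text{for }\ell>0,\ 1<\beta<n.
\end{equation}

\section{A self-similar profile for \(0<m<1\)}
For \(a>0\) and \(\ell\) as in Theorem~\ref{thm1}, the function
\begin{equation}\label{ubar}
\bar u(x,t):=\frac1{a(T-t)}U\Big(\frac x{\ell(t)}\Big)=a^{-\frac\gamma2}\ell^{-\gamma}U\Big(\frac x\ell\Big)
\end{equation}
solves
\begin{equation}\label{limit}
\partial_t\bar u=\nabla\cdot(\bar u^{m-1}\nabla\bar u+a\bar u\,\cN\bar u)
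\end{equation}
if and only if
\begin{equation}\label{profile}
U+by\cdot\nabla U=\nabla\cdot(U^{m-1}\nabla U+U\cN U).
\end{equation}
For radial \(U\), set \(d:=n-\gamma>0\) and \(Q(r):=r^{-n}\int_0^r\varrho^{n-1}U(\varrho)d\varrho\). Then \(\cN U=yQ\), and the left side of \eqref{profile} equals \(b\nabla\cdot(y(U-dQ))\). We are thus led to
\begin{equation}\label{ode}
\begin{gathered}
rQ'=U-nQ,\qquad U^{m-1}U'=r\Psi,\qquad U(0)=nQ(0)=\alpha,\\
\Psi:=b(U-dQ)-UQ=b(U-nQ)-Q(U-1).
\end{gathered}
\end{equation}
The contraction principle, applied to the integrated equations, gives a local solution that depends smoothly on \(\alpha\).

\subsection{On the maxima of a weighted mass}
Let \(\alpha>1\), so that \(\Psi(0)<0\). Let \((0,r_\alpha)\) be the maximal interval on which \(U>0>U'\). On this interval we have \(\Psi<0\), \(U<nQ\) and \(Q'<0\). Put
\[
X:=r^\gamma Q,\qquad Y:=r^\gamma U,
\]
and denote by dots the derivatives with respect to \(\xi=\ln r\). Since \(\gamma(1-m)=2-\gamma\), we obtain
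\begin{equation}\label{XY}
\dot X=Y-dX,\qquad \dot Y=Y(\gamma-XY^{1-m})+be^{\gamma\xi}Y^{1-m}\dot X,
\end{equation}
and \(r^{2\gamma}\Psi=be^{\gamma\xi}\dot X-XY\).

System \eqref{XY} has the equilibrium \((X_*,dX_*)\), where \(d^{1-m}X_*^{2-m}=\gamma\). Our solutions never meet it, because \(X\to0\) as \(r\to0\). At a zero of \(\dot X\), we have \(\ddot X=Y(\gamma-d^{1-m}X^{2-m})\ne0\). Hence all critical points of \(X\) are nondegenerate, and \(X>X_*\) at every local maximum.

Let \(N(\alpha)\) be the number of local maxima of \(X\) in \((0,r_\alpha)\). We call \(\alpha\) \emph{good} if \(r_\alpha=\infty\) and \(X\) has a positive finite limit at infinity.

\begin{lem}\label{lem2a}
If \(\alpha>1\) is not good, then \(N\) is finite and constant near \(\alpha\).
\end{lem}
\begin{proof}
Suppose first that \(r_\alpha<\infty\). In the unknowns \(P=U^m\) and \(Q\), with \(U=P_+^{1/m}\), system \eqref{ode} is of class \(C^1\) for \(r>0\), and the solution continues past \(r_\alpha\). At \(r_\alpha\) there are two possibilities:
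\begin{itemize}
\item \(U=0\), in which case \(P'=-mbd\,rQ<0\) and \(U-dQ<0\);
\item \(U>0\) and \(\Psi=0\), in which case \(\Psi'=-(bd+U)Q'>0\) and \(U-dQ>0\).
\end{itemize}
Both crossings are transversal, so \(r_\alpha\) is continuous at \(\alpha\). The function \(U-dQ=r^{-\gamma}\dot X\) has only simple zeros in \((0,r_\alpha)\), and it does not vanish at either endpoint. This proves the claim in this case.

Now let \(r_\alpha=\infty\). Then \(U\) and \(nQ\) decrease to a common limit \(U_\infty\), and \(\Psi\to U_\infty(1-U_\infty)/n\). Since \(P'=mr\Psi\) and \(P\) is bounded, \(U_\infty\in\{0,1\}\).

Suppose that \(U_\infty=1\). Then \(\Psi\le-(U-1)/n\), so \(U-1\le Ce^{-r^2/(2n)}\). On the other hand, \(r^n(nQ-1)\) is positive and increasing. Thus, for large \(r\), we have \(\Psi\le b(U-1)-b(nQ-1)\le-C^{-1}r^{-n}\). This gives \(U(r)-U(2r)\ge C^{-1}r^{2-n}\), a contradiction. Hence \(U_\infty=0\).

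The following estimate holds for any value of the parameter. Suppose that \(Q(r_1)<\frac1{2n}\) for some \(r_1<r_\alpha\). From \(\Psi<0\) and \(U<nQ\), we get
\begin{equation}\label{Xlog}
\dot X/X<\gamma U<\gamma nQ,\qquad\text{so that}\qquad \dot Q/Q<-\gamma/2\quad\text{on }[r_1,r_\alpha).
\end{equation}
Consequently, \(\int_{r_1}^{r_\alpha}\gamma nQ\,\frac{dr}r\le1\), and
\begin{equation}\label{Xtrap}
X(r)\le eX(r_1)\quad\text{for }r\in[r_1,r_\alpha).
\end{equation}

For the given \(\alpha\), \eqref{Xlog} shows that \(\ln X-\int\gamma nQ\,d\xi\) is eventually decreasing. So \(X\) has a finite limit, which is zero because \(\alpha\) is not good. Choose \(r_1\) with \(Q(r_1)<\frac1{2n}\), \(eX(r_1)<X_*\) and \(X'(r_1)\ne0\). These conditions, and \(r_\alpha>r_1\), persist for nearby parameters. By \eqref{Xtrap}, none of these solutions has a maximum beyond \(r_1\). The number of maxima in \((0,r_1)\) is finite and locally constant.
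\end{proof}

\subsection{Existence of the profile}
We next compare the behavior of \(N\) at the two ends of \((1,\infty)\).

\begin{lem}\label{lem2b}
Assume \eqref{range}. Then there is a good \(\alpha>1\).
\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{lem2a}, \(N\) equals a finite constant \(N_0\) on \((1,\infty)\).

\emph{Step 1: large \(\alpha\).} The functions \(\tilde U(r)=\alpha^{-1}U(\alpha^{-b}r)\) and \(\tilde Q(r)=\alpha^{-1}Q(\alpha^{-b}r)\) satisfy \(\tilde U(0)=1\) and
\[
\tilde U^{m-1}\tilde U'=r\big(\alpha^{-1}b(\tilde U-d\tilde Q)-\tilde U\tilde Q\big).
\]
The limit problem \(\tilde U^{m-2}\tilde U'=-r\tilde Q\) has a global, positive, decreasing solution, since \(\tilde U^{m-1}\) grows at most quadratically. Hence, as \(\alpha\to\infty\), we have \(\alpha^br_\alpha\to\infty\). Moreover, \((X,Y)(\xi-b\ln\alpha)\) converges in \(C^1_{loc}(\R)\) to a nonconstant solution \((X_0,Y_0)\) of the autonomous system obtained by deleting the last term of \eqref{XY}.

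With \(K:=d+2-\gamma>0\), the function \(W=Y_0^{m-1}/(1-m)\) satisfies \(\dot W=X_0-(2-\gamma)W\) and
\[
\ddot W+K\dot W+d(2-\gamma)W-((1-m)W)^{-\frac1{1-m}}=0.
\]
This is a damped oscillator whose potential is strictly convex and tends to infinity at both ends of \((0,\infty)\). Therefore \((X_0,Y_0)\to(X_*,dX_*)\) as \(\xi\to\infty\).

The linearization of the full system \eqref{XY} at the equilibrium is
\begin{equation}\label{linode}
\ddot x+(K-K_1e^{\gamma\xi})\dot x+2d\,x=0,\qquad K_1:=b(dX_*)^{1-m}>0.
\end{equation}
If \(K^2<8d\), the equilibrium of the autonomous system is a focus. Then \(X_0\) has infinitely many nondegenerate maxima, so \(N(\alpha)\to\infty\), a contradiction. Now
\[
K^2-8d=(n-2)^2-4\gamma(n-\gamma),\qquad \gamma(n-\gamma)>\min\{n-1,2n-4\},
\]
so \(K^2<8d\) whenever \(2\le n\le6\). It remains to consider \(K^2\ge8d\), with \(n\ge7\) and \(m>1-\frac2n\).

\emph{Step 2: \(\alpha\) close to \(1\).} For \(\alpha=1\), the solution is \(U\equiv1\). Put \(b_0:=b-\frac1n\in(0,\frac12)\) and \(\varphi:=\partial_\alpha U|_{\alpha=1}\). Then \(\varphi(0)=1\) and
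\[
\varphi''+\tfrac{n-1}r\varphi'-b_0r\varphi'+\varphi=0 .
\]
Hence \(\psi:=-\varphi'/r\) satisfies \(\psi(0)=\frac1n\) and
\[
\big(r^{n+1}e^{-b_0r^2/2}\psi'\big)'=-(1-2b_0)r^{n+1}e^{-b_0r^2/2}\psi .
\]
If \(\psi\) stayed positive, this would force \(\psi'\to-\infty\), which is absurd. So \(\psi\) changes sign, and \(r_\alpha\) stays bounded as \(\alpha\downarrow1\). Since \(U-dQ\to\gamma/n>0\) on bounded intervals, we conclude that \(N_0=0\). Thus \(\dot X>0\) on \((0,r_\alpha)\) for every \(\alpha>1\).

\emph{Step 3: the contradiction.} The equilibrium is linearly stable for the autonomous system. Near it, the last term of \eqref{XY} is bounded by \(Ce^{\gamma\xi}\) times the distance to the equilibrium. Hence there is \(\xi_0\) such that, for \(\xi\le\xi_0\), a fixed positive definite quadratic form of the deviation is nonincreasing near the equilibrium. By Step 1, the deviation at \(\xi_0\) tends to zero as \(\alpha\to\infty\). By continuous dependence, \((X,Y)\to(X_*,dX_*)\) locally uniformly on \(\R\), and \(r_\alpha\to\infty\).

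Divide the deviation by its length at \(\xi_0\) and pass to a subsequence. We obtain a nontrivial solution of \eqref{linode} on \(\R\) with \(q:=\dot x\ge0\). Then \(q\not\equiv0\), and
\[
\ddot q+(K-K_1e^{\gamma\xi})\dot q+(2d-\gamma K_1e^{\gamma\xi})q=0,
\]
so \(q>0\). Let \(\mu\le K/2\) be the smaller root of \(\mu^2-K\mu+2d\). This polynomial equals \(2\gamma>0\) at \(2\), and \(K>4\). Hence \(\mu>2>\gamma\). With \(\Gamma(\xi):=\exp((K-2\mu)\xi-bK_1e^{\gamma\xi})\), the positive function \(\tilde q=e^{\mu\xi}q\) satisfies
\[
\frac{d}{d\xi}\Big(\Gamma\frac{d\tilde q}{d\xi}\Big)=-K_1(\mu-\gamma)e^{\gamma\xi}\,\Gamma\tilde q<0.
\]
Thus \(\tilde q\) is a positive, strictly concave function of \(\int_0^\xi\Gamma^{-1}\). This variable ranges over all of \(\R\), so we have a contradiction.
\end{proof}

\begin{lem}\label{lem2c}
Assume \eqref{range}. Then \eqref{profile} has a radially decreasing solution \(U\in C^2(\R^n)\) with
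\begin{equation}\label{Ubounds}
U\asymp\jy^{-\gamma},\qquad|\nabla U|\le C\jy^{-\gamma-1},\qquad\lim_{|y|\to\infty}|y|^\gamma U=L>0.
\end{equation}
\end{lem}
\begin{proof}
Take a good \(\alpha\), and let \(X_\infty\) be the limit of \(X\). We have \(Y\le nX\). Since \(U\) decreases,
\[
U(r)\int_r^{2r}\varrho^{n-1}d\varrho\ge r^d\big(2^dX(2r)-X(r)\big).
\]
Hence \(Y\asymp1\) for large \(r\), and \(\dot X\) is bounded. By \eqref{XY},
\[
\ddot X=be^{\gamma\xi}Y^{1-m}\dot X+O(1).
\]
If \(e^{\gamma\xi}|\dot X|\) exceeded a sufficiently large constant at some large \(\xi\), then \(|\dot X|\) would increase to infinity. Therefore \(\dot X=O(e^{-\gamma\xi})\). It follows that \(Y\to L:=dX_\infty\) and that \(\dot Y\) is bounded. This proves \eqref{Ubounds}.
\end{proof}

\section{The linearized equation}
We fix \(U\) as in Lemma~\ref{lem2c}. The linearization of \eqref{profile} is
\[
\mathcal Lz:=\nabla\cdot\big(\nabla(U^{m-1}z)+z\,\cN U+U\cN z\big)-by\cdot\nabla z-z .
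\]
Let \(\kappa\in(0,\gamma-1)\). Put \(\omega:=\jy^{2(\gamma-\kappa)-n}\) and \(\cX:=L^2(\R^n;\omega\,dy)\), with norm \(\norm\cdot\). By a solution on an interval \(J\), we mean a weak solution in the class
\[
C^0(J;L^2_{loc})\cap L^2_{loc}(J;H^1_{loc})\cap L^\infty_{loc}(J;\cX).
\]

\begin{lem}\label{lem3a}
For each \(z_0\in\cX\), the equation \(\partial_sz=\mathcal Lz\) has a unique solution \(z(s)=\cT(s)z_0\) on \([0,\infty)\) with \(z(0)=z_0\). The semigroup \(\cT\) is locally bounded on \(\cX\), and the essential spectral radius of \(\cT(1)\) is at most \(e^{-3b\kappa/4}\).
\end{lem}
\begin{proof}
Let \(\beta=\gamma-\kappa\in(1,n)\). By the Cauchy--Schwarz inequality and \eqref{riesz},
\[
|\cN z(y)|^2\le C\jy^{1-\beta}\int_{\R^n}|y-y'|^{1-n}\langle y'\rangle^\beta z(y')^2dy'.
\]
Multiply by \(\jy^{-2}\omega\), integrate, and use \eqref{riesz} with exponent \(n+1-\beta\). This gives
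\begin{equation}\label{SW}
\norm{\jy^{-1}\cN z}\le C\norm z .
\end{equation}

By \eqref{Ubounds}, \(U^{m-1}\asymp\jy^{2-\gamma}\) and \(|\nabla U^{m-1}|+|\cN U|\le C\jy^{1-\gamma}\). Also, \(|\nabla\omega|\le C\jy^{-1}\omega\) and \(\nabla\cdot(U\cN z)=Uz+\nabla U\cdot\cN z\). For compactly supported \(z\in H^1\), integration by parts, Young's inequality and \eqref{SW} therefore yield
\begin{align*}
\int z\,\mathcal Lz\,\omega\le{}&-\frac12\int U^{m-1}|\nabla z|^2\omega+C\norm z\,\norm{\jy^{-\gamma}z}\\
&+\int\Big(\frac{b\nabla\cdot(y\omega)}{2\omega}-1\Big)z^2\omega .
\end{align*}
The last bracket tends to \(-b\kappa\) at infinity. Hence, for some \(R>0\), we obtain the energy inequality
\begin{equation}\label{energy}
\frac d{ds}\norm z^2+\int U^{m-1}|\nabla z|^2\omega\le-\frac32b\kappa\norm z^2+C\norm z_{L^2(B_R)}^2 .
\end{equation}

It holds for the solutions of the Dirichlet problems on large balls, uniformly in the radius. A weak limit of these gives existence. It also holds, in integrated form, for every solution in our class. To see this, insert the square of a standard cutoff function of \(B_{2j}\) into the test function. The additional terms are bounded by \(C\int_{|y|>j}z^2\omega\), whose time integral tends to zero as \(j\to\infty\). Thus \eqref{energy} gives uniqueness and local boundedness, as well as
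\[
\norm{\cT(1)z_0}^2\le e^{-\frac32b\kappa}\norm{z_0}^2+C\int_0^1\norm{\cT(s)z_0}_{L^2(B_R)}^2ds .
\]
By \eqref{energy} and the Aubin--Lions lemma, the map \(z_0\mapsto\cT(\cdot)z_0\) is compact from \(\cX\) into \(L^2((0,1)\times B_R)\). So the last term vanishes along weakly null sequences. Since \(\cX\) is a Hilbert space, the essential norm of \(\cT(1)\) is at most \(e^{-3b\kappa/4}\).
\end{proof}

By Lemma~\ref{lem3a}, we can fix \(\delta\in(0,\kappa/2)\) such that the spectrum of \(e^{b\delta}\cT(1)\) does not meet the unit circle. Let \(\Pi\) be the spectral projection for the part of the spectrum outside this circle. It is real, has finite rank, and commutes with every \(\cT(s)\). By density, there is a finite-dimensional space \(\cF\subset C_c^\infty(\R^n)\) that \(\Pi\) maps bijectively onto \(\Pi\cX\). We equip \(\cF\) with the supremum norm. Note that \(\jy^{\delta-\gamma}\in\cX\).

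\begin{lem}\label{lem3b}
Let \(J\subset\R\) be a closed interval, and let \(z\) be a solution of
\begin{equation}\label{linear}
\partial_sz=\mathcal Lz+b\delta z
\end{equation}
on \(J\) that is bounded in \(\cX\). Assume that \(z(\inf J)\in\cF\) if \(\inf J\) is finite, and that \(\Pi z(\sup J)=0\) if \(\sup J\) is finite. Then \(z\equiv0\).
\end{lem}
\begin{proof}
By uniqueness, \(z(s)=e^{b\delta(s-s')}\cT(s-s')z(s')\) for \(s'\le s\). On \(\Pi\cX\) these operators are injective and exponentially expanding. Hence either the final condition or the boundedness of \(z\) forces \(\Pi z\equiv0\). If \(\inf J\) is finite, then \(z(\inf J)\in\cF\cap\ker\Pi=\{0\}\). If \(\inf J=-\infty\), we use the exponential decay on \(\ker\Pi\) and let \(s'\to-\infty\).
\end{proof}

\section{Blow-up in a finite time for \(0<m<1\)}
We treat (P) and (E) together. We may assume that \(x_0=0\) and \(p\in(\frac n2,\frac n\gamma)\). Two standard linear estimates will be used.

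The first is the De Giorgi--Nash theorem; see \cite[Chapter III]{LSU68} and \cite[Chapter VI]{Lie96}. Let \(\varphi\) be a bounded weak solution of
\begin{equation}\label{DG}
\partial_t\varphi=\nabla\cdot(\mathsf a\nabla\varphi+E)
\end{equation}
in a backward cylinder. Suppose that the scalar \(\mathsf a\) lies between two positive constants, that \(E\) is bounded, and that the total flux vanishes where the cylinder meets \(\partial\Omega\). Then, on smaller cylinders with the same top, a parabolic H\"older norm of \(\varphi\) and the \(L^2\) norm of \(\nabla\varphi\) are controlled by these bounds. The H\"older exponent depends only on \(n\), \(\Omega\) and the ratio of the bounds for \(\mathsf a\). Let \(\theta_0\) be the exponent in time that corresponds to the ratio \(2\). We fix
\begin{equation}\label{theta}
0<\theta<\min\Big\{\theta_0,\ 1-\frac\gamma2,\ \frac{\gamma-1}{2-\gamma}\Big\},\qquad\kappa:=(2-\gamma)\theta .
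\end{equation}
Then \(\kappa<\gamma-1\) and \(1+2\theta<\gamma(1+\theta)<2\). We take \(\delta\), \(\Pi\) and \(\cF\) from Section~3 for this \(\kappa\).

The second concerns \(\cH_\sigma:=e^{\sigma(\Delta-1)}\), with Neumann conditions in (P) and Dirichlet conditions in (E). The gradient of its kernel is bounded by \(C\sigma^{-(n+1)/2}e^{-|x-y|^2/(C\sigma)}\) \cite{EI70}. Suppose that \(|\varphi_\sigma(x)|\le\sigma^\vartheta(\ell+|x|)^{-\beta}\), where \(\vartheta\ge0\) and \(1+2\vartheta<\beta<n\). Then
\begin{equation}\label{kernel}
\begin{split}
\int_0^\infty|\nabla\cH_\sigma\varphi_\sigma(x)|\,d\sigma&\le C\int_0^\infty\sigma^{\vartheta-\frac12}(\sqrt\sigma+\ell+|x|)^{-\beta}d\sigma\\
&\le C(\ell+|x|)^{1+2\vartheta-\beta}.
\end{split}
\end{equation}

\subsection{Choice of the initial data}
Put \(c_0:=v_*(0)\). Choose \(0<\eta<\min\{\epsilon,\min v_*\}\) such that
\[
a(c):=S(c)g(c)>0\quad\text{on }I:=[c_0-\eta,c_0+\eta].
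\]
Outside \([\min v_*-\eta,\max v_*+\eta]\), we modify \(S\), and in (P) also \(g\) and \(h\), so that Proposition~\ref{prop_local} applies.

For \(T\in(0,1)\) and \(c\in I\), define \(\ell\) and \(\bar u\) by \eqref{ubar} with \(a=a(c)\), and put
\[
\rho(x,t):=\ell(t)+|x| .
\]
Then \(\ell^\gamma\asymp T-t\), \(\bar u\asymp\rho^{-\gamma}\) and \(|\nabla\bar u|\le C\rho^{-\gamma-1}\), uniformly in \(c\). Note that \(\rho\) decreases in time.

Let \(\zeta\in C_c^\infty(B_{r_1})\) satisfy \(0\le\zeta\le1\) and \(\zeta=1\) on \(B_{r_1/2}\), where \(r_1<\min\{\epsilon,\operatorname{dist}(0,\partial\Omega)\}\). For \(f\in\cF\) with \(\norm f_\infty\le1\), set
\begin{equation}\label{data}
u_0:=u_*+\zeta\bar u(\cdot,0)+\frac{\ell(0)^\delta}{aT}f\Big(\frac{\cdot}{\ell(0)}\Big).
\end{equation}
For small \(T\), the last term is at most \(\frac12\zeta\bar u(\cdot,0)\) in modulus. Hence \(u_0\ge u_*\) and \(\norm{u_0-u_*}_p\le Cr_1^{n/p-\gamma}\). In (P), we set
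\begin{equation}\label{vdata}
v_0:=v_*-g(c)(1-\Delta)^{-1}(u_0-u_*),
\end{equation}
with Neumann conditions. In (E), \(v_0=v(\cdot,0)\) satisfies \(0\le v_0\le M\) and \((-\Delta+u_*)(v_*-v_0)=(u_0-u_*)v_0\).

In both cases, elliptic regularity and \(p>\frac n2\) allow us to fix \(r_1\) so small that, for all \(f\), \(c\) and small \(T\),
\begin{equation}\label{close}
\norm{u_0-u_*}_p+\norm{v_0-v_*}_{W^{2,p}(\Omega)}<\epsilon,\qquad\norm{v_0-v_*}_\infty\le\frac\eta4 .
\end{equation}
Next, fix \(A>0\), independent of \(T\) and \(c\), such that
\begin{equation}\label{defA}
|u_*-(1-\zeta)\bar u(\cdot,0)|\le A\rho(\cdot,0)^{\delta-\gamma}\quad\text{in }\Omega .
\end{equation}

Let \((u,v)\) be the solution with these data, and put \(w:=u-\bar u\) in \(\Omega\). A triple \((f,c,t_1)\) with \(0\le t_1<T\) is called \emph{admissible} if \(t_1<T_{max}\) and
\begin{equation}\label{tube}
|w|\le2A\rho^{\delta-\gamma}\quad\text{in }\overline\Omega\times[0,t_1].
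\end{equation}
From now on \(T\) is small. Constants may depend on \(r_1\) and \(A\), but not on \(T\), \(f\), \(c\) or \(t_1\). For \(t<0\), we give \(u\), \(w\) and \(\rho\) their values at \(t=0\).

\subsection{Estimates of \(\nabla v\)}
We first collect the consequences of \eqref{tube}.

\begin{lem}\label{lem4a}
For an admissible triple and \(0\le t\le t_1\), it holds that
\begin{equation}\label{basic}
u\le C\rho^{-\gamma},\qquad D(u)\asymp\rho^{2-\gamma},\qquad|v|\le C,\qquad|\nabla v|\le C\rho^{1-\gamma}.
\end{equation}
Moreover, with \(\rho=\rho(x,t)\),
\begin{align}
|u(x,t)-u(x,t')|&\le C(t-t')^\theta\rho^{-\gamma(1+\theta)}&&\text{for }t'\le t,\label{uholder}\\
|v(x,t)-v(x,t')|&\le C(t-t')^\theta&&\text{for }0\le t'\le t.\label{vholder}
\end{align}
In particular, \(|v-v_*|\le\eta/2\) if \(T\) is small.
\end{lem}
\begin{proof}
The bound for \(u\) follows from \eqref{tube}. There is \(\rho_*>0\) such that \(|w|+\lambda\le\bar u/2\) where \(\rho\le\rho_*\). Elsewhere \(0\le u\le C\). This gives the estimate of \(D(u)\).

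In (E), \(0\le v\le M\). In (P), \(g\) and \(h\) are bounded and \(\norm{u}_p\le C\) with \(p>\frac n2\), so \(v\) is bounded by the variation-of-constants formula. Let \(v_b=0\) in (P) and \(v_b=M\) in (E). Put \(G:=v-v_b-ug(v)+h(v)\) for \(t\ge0\), and in (P) put \(G:=(1-\Delta)v_0\) for \(t<0\). In both cases,
\begin{equation}\label{repr}
v(t)-v_b=\int_0^\infty\cH_\sigma G(t-\tau\sigma)\,d\sigma .
\end{equation}
Since \(|G(t-\tau\sigma)|\le C\rho(\cdot,t)^{-\gamma}\), \eqref{kernel} yields the bound for \(\nabla v\).

To prove \eqref{uholder}, fix \((\hat x,\hat t)\) with \(0\le\hat t\le t_1\), and put \(\hat\rho=\rho(\hat x,\hat t)\). On the cylinder
\begin{equation}\label{cyl}
(B_{\hat\rho/2}(\hat x)\cap\Omega)\times(\hat t-\hat\rho^\gamma,\hat t\,]
\end{equation}
we have \(\rho\asymp\hat\rho\). The cylinder meets \(\partial\Omega\) only if \(\hat\rho\ge\frac23\operatorname{dist}(0,\partial\Omega)\).

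The function \(u\) solves \eqref{DG} with \(\mathsf a=D(u)\), where \(E=uS(v)\nabla v\) for \(t>0\) and \(E=-D(u_0)\nabla u_0\) for \(t<0\). In both cases \(|E|\le C\rho^{1-2\gamma}\). Hence the rescaled function \(\hat\rho^\gamma u(\hat x+\hat\rho x,\hat t+\hat\rho^\gamma t)\) is bounded, and it solves \eqref{DG} with \(\mathsf a\asymp1\) and bounded \(E\). A first application of the De Giorgi--Nash theorem gives a modulus of continuity for the rescaled \(\mathsf a\). So \(\sup\mathsf a\le2\inf\mathsf a\) on subcylinders of a fixed small size, and a second application gives the exponent \(\theta_0\). This proves \eqref{uholder} when \((t-t')/\rho^\gamma\) is small. Otherwise \eqref{uholder} follows from \eqref{basic}.

In (P), \(G\) is bounded in \(L^q(\Omega)\) for every \(q<n/\gamma\). By \eqref{repr} and the smoothing estimates for \(\cH_\sigma\), the function \(v\) is H\"older continuous in time, with values in \(L^\infty(\Omega)\), for every exponent less than \(1-\frac\gamma2\). In (E),
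\[
(-\Delta+u(t))(v(t)-v(t'))=-(u(t)-u(t'))v(t').
\]
By the maximum principle, \(\norm{v(t)-v(t')}_\infty\le C\norm{u(t)-u(t')}_q\) for \(q>\frac n2\). Since \(\gamma(1+\theta)<2\), we can choose such a \(q\) with \(|x|^{-\gamma(1+\theta)}\in L^q(\Omega)\) and apply \eqref{uholder}. This proves \eqref{vholder}. The last assertion follows from \eqref{vholder} and \eqref{close}.
\end{proof}

If \(c\) is the value of the signal at the origin at time \(t_1\), then the drift agrees with that of \eqref{limit} up to a lower-order term.

\begin{lem}\label{lem4b}
Let \((f,c,t_1)\) be admissible with \(c=v(0,t_1)\). Then, in \(\Omega\times[0,t_1]\),
\begin{equation}\label{drift}
S(v)\nabla v=a\,\cN\bar u+a\,\cN w+O(\rho^{1-\gamma+\kappa}).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{basic} and \eqref{vholder},
\begin{equation}\label{vminusc}
|v(x,t)-c|\le C|x|^{2-\gamma}+C(T-t)^\theta\le C\rho^\kappa .
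\end{equation}
Hence \(G=-g(c)u+O(\rho^{\kappa-\gamma})\) for \(0\le t\le t_1\). In (P) the same holds for \(t<0\), by \eqref{vdata}. Together with \eqref{uholder}, this gives
\[
|G(t-\tau\sigma)+g(c)u(t)|\le C\rho^{\kappa-\gamma}+C\sigma^\theta\rho^{-\gamma(1+\theta)},\qquad\rho=\rho(\cdot,t).
\]
Put \(\psi:=-(1-\Delta)^{-1}u(t)=-\int_0^\infty\cH_\sigma u(t)\,d\sigma\). Since \(2\theta-\gamma\theta=\kappa\), \eqref{repr} and \eqref{kernel} show that
\begin{equation}\label{gradv}
\nabla v=g(c)\nabla\psi+O(\rho^{1-\gamma+\kappa}).
\end{equation}

The function \(\psi\) is bounded, \(|\nabla\psi|\le C\rho^{1-\gamma}\), and \(\Delta\psi=u+\psi\). The field \(\nabla\psi-\cN(u+\psi)\) is harmonic in \(\Omega\). By \eqref{riesz} it is bounded near \(\partial\Omega\), and hence it is bounded in \(\Omega\). The fields \(\cN\psi\) and \(\cN(\bar u\,1_{\R^n\setminus\Omega})\) are also bounded in \(\Omega\), the latter because \(\gamma>1\). Therefore \(\nabla\psi=\cN\bar u+\cN w+O(1)\). Combining this with \eqref{vminusc} and \eqref{gradv}, and recalling that \(\kappa<\gamma-1\), we obtain \eqref{drift}.
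\end{proof}

\subsection{Estimates of \(u-\bar u\)}
We introduce the variables \(y=x/\ell(t)\) and \(s=-\ln(T-t)\), and define \(z\) by
\[
w(x,t)=\frac{\ell(t)^\delta}{a(T-t)}\,z(y,s).
\]
Let \(s_0\) and \(s_1\) correspond to \(t=0\) and \(t=t_1\). By \eqref{tube}, \(|z|\le C\jy^{\delta-\gamma}\). By \eqref{data} and \eqref{defA}, the difference \(z(\cdot,s_0)-f\) is bounded by \(C\jy^{\delta-\gamma}\), and it is \(O(\ell(0)^{\gamma-\delta})\) on compact sets. Thus, uniformly in \(f\) and \(c\),
\begin{equation}\label{zinit}
z(\cdot,s_0)-f\to0\quad\text{locally uniformly and in }\cX\quad\text{as }T\to0.
\end{equation}
We call an admissible triple \emph{balanced} if
\[
H(f,c,t_1):=\big(\Pi z(\cdot,s_1),\ c-v(0,t_1)\big)=0 .
\]

\begin{lem}\label{lem4c}
For a balanced triple and \(0\le t'\le t\le t_1\), it holds that
\begin{equation}\label{wholder}
|w(x,t)-w(x,t')|\le C\rho^{\delta-\gamma}\Big(\frac{t-t'}{\rho^\gamma}\Big)^\theta,\qquad\rho=\rho(x,t).
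\end{equation}
Moreover, let \(R>0\) and let \(T\) be small, depending on \(R\). On \(B_R\times[s_0,s_1]\), the function \(z\) is uniformly H\"older continuous, and \(\nabla z\) is bounded in \(L^2\) over time intervals of length at most one. There it satisfies
\begin{equation}\label{zeq}
\partial_sz=\mathcal Lz+b\delta z+\nabla\cdot(e_1\nabla z+e_2),\qquad|e_1|+|e_2|\le C(R)\ell^\delta .
\end{equation}
\end{lem}
\begin{proof}
Subtracting \eqref{limit} from the first equation of \eqref{main} gives
\[
\partial_tw=\nabla\cdot(D(u)\nabla w+E),
\]
where
\[
E=(D(u)-\bar u^{m-1})\nabla\bar u+wS(v)\nabla v+\bar u\,(S(v)\nabla v-a\cN\bar u).
\]
By \eqref{riesz} and \eqref{tube}, \(|\cN w|\le C\rho^{1-\gamma+\delta}\). Taylor's formula where \(\rho\le\rho_*\), and \eqref{basic} elsewhere, give
\[
D(u)=\bar u^{m-1}+(m-1)\bar u^{m-2}w+O(\rho^{2-\gamma+2\delta}).
\]
Since \(2\delta<\kappa\), Lemma~\ref{lem4b} implies that
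\begin{equation}\label{Eexp}
E=(m-1)\bar u^{m-2}w\nabla\bar u+aw\,\cN\bar u+a\bar u\,\cN w+O(\rho^{1-2\gamma+2\delta}).
\end{equation}
In the variables \((y,s)\), this is \eqref{zeq}.

In particular, \(|E|\le C\rho^{1-2\gamma+\delta}\). For \(t<0\) we take \(E=-D(u_0)\nabla w(\cdot,0)\), which obeys the same bound by \eqref{data}. Suppose that the cylinder \eqref{cyl} does not meet \(\partial\Omega\). Then \(\hat\rho^{\gamma-\delta}w(\hat x+\hat\rho x,\hat t+\hat\rho^\gamma t)\) is bounded, and it solves \eqref{DG} with the same \(\mathsf a\) as in Lemma~\ref{lem4a} and with bounded \(E\). This gives \eqref{wholder} at the top center of such a cylinder. It also gives the assertions on \(z\), because \(\rho\asymp\ell\) for \(|y|\le R\).

If the cylinder meets \(\partial\Omega\), then \(\hat\rho\asymp1\). In this case \eqref{wholder} follows from \eqref{uholder} and the corresponding interior estimate for the solution \(\bar u\) of \eqref{limit}.
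\end{proof}

The next lemma shows that a balanced triple cannot reach the limits of admissibility.

\begin{lem}\label{lem4d}
If \(T\) is small enough, then every balanced triple satisfies
\[
|w|\le\tfrac32A\rho^{\delta-\gamma}\ \text{ in }\overline\Omega\times[0,t_1],\qquad\norm f_\infty\le\tfrac12,\qquad|c-c_0|\le\tfrac\eta2 .
\]
\end{lem}
\begin{proof}
The bound for \(c\) follows from Lemma~\ref{lem4a}.

\emph{Step 1: the inner region.} We claim that, for each \(R>0\),
\begin{equation}\label{inner}
\sup_{B_R\times[s_0,s_1]}|z|\to0\quad\text{as }T\to0,
\end{equation}
uniformly over balanced triples. Take \(T_j\to0\), balanced triples with rescaled functions \(z_j\), and times \(\hat s_j\in[s_{0,j},s_{1,j}]\). Along a subsequence, the intervals \([s_{0,j}-\hat s_j,s_{1,j}-\hat s_j]\) converge to a closed interval \(J\ni0\), and \(f_j\) converges in \(\cF\).

Extend \(z_j\) constantly in time beyond \([s_{0,j},s_{1,j}]\). By Lemma~\ref{lem4c}, a subsequence of \(z_j(\cdot,\hat s_j+\cdot)\) converges locally uniformly to a function \(z\), and the gradients converge weakly in \(L^2_{loc}\) over the interior of \(J\). The bound \(|z_j|\le C\jy^{\delta-\gamma}\) upgrades this to convergence in \(\cX\), locally uniformly in time. By \eqref{zeq} and \eqref{SW}, \(z\) is a bounded solution of \eqref{linear} on \(J\).

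If \(\inf J\) is finite, then \(z(\inf J)\in\cF\) by \eqref{zinit}. If \(\sup J\) is finite, then \(\Pi z(\sup J)=0\), because the triples are balanced. Lemma~\ref{lem3b} gives \(z\equiv0\) on \(J\), and \eqref{inner} follows. The elements of \(\cF\) are supported in a common ball, so \eqref{zinit} and \eqref{inner} also give \(\norm f_\infty\to0\).

\emph{Step 2: the outer region.} Let \(R\) be so large that \(B_R\) contains the supports of all elements of \(\cF\). By \eqref{inner}, for small \(T\),
\begin{equation}\label{inner2}
|w|\le A\rho^{\delta-\gamma}\quad\text{where }|x|\le R\ell(t).
\end{equation}
Now let \(|x|>R\ell(t)\), and let \(t'\in[0,t]\) be the first time at which \(|x|\ge R\ell(t')\). Either \(t'=0\), in which case we use \eqref{data} and \eqref{defA}, or \(|x|=R\ell(t')\), in which case we use \eqref{inner2}. In both cases,
\[
|w(x,t')|\le A\rho(x,t')^{\delta-\gamma}\le A\rho(x,t)^{\delta-\gamma}.
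\]
Furthermore, \(t-t'\le C\ell(t')^\gamma\le C(|x|/R)^\gamma\). Hence \eqref{wholder} yields
\[
|w(x,t)|\le(A+CR^{-\gamma\theta})\rho(x,t)^{\delta-\gamma},
\]
with \(C\) independent of \(R\). We choose first \(R\) large and then \(T\) small.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}}
\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm3}]
Fix a small \(T<\epsilon\). Put
\[
\mathcal B:=\{f\in\cF:\norm f_\infty<1\}\times(c_0-\eta,c_0+\eta).
\]
Let \(\mathcal O\) be the set of triples in \(\mathcal B\times[0,T)\) that are admissible with strict inequality in \eqref{tube}. By Proposition~\ref{prop_local}, \(\mathcal O\) is relatively open, and \(H:\mathcal O\to\Pi\cX\times\R\) is continuous.

Proposition~\ref{prop_local} also shows that a limit of admissible triples with \(t_1\le t_2<T\) is admissible. Indeed, the limit solution satisfies \eqref{tube} for \(t<\min\{t_1,T_{max}\}\). It is therefore bounded there, which forces \(T_{max}>t_1\). Hence the balanced triples with \(t_1\le t_2\) form a compact set, and by Lemma~\ref{lem4d} this set lies in \(\mathcal O\). Let \(\mathcal O_{t_1}\) denote the section of \(\mathcal O\) at time \(t_1\). By the general homotopy invariance of the Brouwer degree,
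\[
\deg\big(H(\cdot,\cdot,t_1),\mathcal O_{t_1},0\big)
\]
does not depend on \(t_1\in[0,T)\).

For \(t_1=0\), the map \(H\) is defined on all of \(\overline{\mathcal B}\). By \eqref{zinit} and \eqref{close}, the linear homotopy between \(H\) and \((f,c)\mapsto(\Pi f,c-c_0)\) has no zero on \(\partial\mathcal B\). So the degree on \(\mathcal B\) is \(\pm1\). By \eqref{zinit}, \(\norm f_\infty\) is arbitrarily small at the zeros of \(H(\cdot,\cdot,0)\) when \(T\) is small. By \eqref{data} and \eqref{defA}, these zeros lie in \(\mathcal O_0\). Thus the degree on \(\mathcal O_0\) is \(\pm1\) as well.

Consequently, there are balanced triples \((f_j,c_j,t_j)\) with \(t_j\to T\). Let \((f,c)\) be a limit point of \((f_j,c_j)\). Then \((f,c,t_1)\) is admissible for every \(t_1<T\). So the corresponding solution exists on \([0,T)\) and satisfies \eqref{asymptotics}. Its data have the required properties by \eqref{data} and \eqref{close}. By Lemma~\ref{lem4a}, \(|v-v_*|\le\eta/2\). This proves (i), and it shows that the modification of the coefficients has no effect.

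Finally, \eqref{asymptotics} and \(\ell^\gamma\asymp T-t\) give the blow-up rate, and they show that \(u\) is bounded away from the origin. By \eqref{uholder}, the limit \(u(x,T)\) exists for \(x\ne0\). By \eqref{ubar} and \eqref{Ubounds}, \(\bar u(x,t)\to La^{-\gamma/2}|x|^{-\gamma}\) as \(t\to T\). This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For \eqref{singular}, we have \(S(v)g(v)=\chi v^{-k}>0\). Theorem~\ref{thm1} with \(u_*=0\), \(v_*=1\) and \(p=1\) gives blow-up solutions of mass less than \(\epsilon\). In the cases \eqref{Lecases}, condition \eqref{range} allows every \(m\in(0,1)\), and boundedness for \(m>1\) is the result of Le \cite[Theorem 1.1]{Le26} quoted in the introduction.
\end{proof}

\end{document}
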